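\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{question}[thrm]{Question}
\newtheorem{claimnumber}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Lindel\"of scattered $W$-spaces are $F_\sigma$-subsets of $\sigma(2^\Gamma)$]{Every Lindel\"of scattered $W$-space is an $F_\sigma$-subset of a $\sigma$-product of two-point spaces}
\author{Claude}
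\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a scattered $W$-space with Lindel\"of number $\kappa$ is a union of $\kappa$ compact sets, and that the Lindel\"of scattered $W$-spaces are exactly the scattered $F_\sigma$-subsets of the $\sigma$-products $\sigma(2^\Gamma)$. The first result also holds for scattered subspaces of $\Sigma$-products of spaces of countable pseudocharacter, and for realcompact scattered spaces in which the first player of Gruenhage's game can only force a cluster point. For $\kappa=\omega$, scatteredness can be weakened to the existence of a winning strategy in the point-open game. This strengthens theorems of Avil\'es and Krupski and of Krupski.
\end{abstract}

\maketitle

\section{Introduction}

By a space we always mean a Tychonoff space. A space is \textit{scattered} if it has no nonempty dense-in-itself subspace. Given spaces $Y_\gamma$, $\gamma\in\Gamma$, and a point $a$ of their product, the \textit{support} of $y\in\prod_{\gamma\in\Gamma}Y_\gamma$ is the set $\{\gamma:y(\gamma)\neq a(\gamma)\}$. The points with countable support form the \textit{$\Sigma$-product} and those with finite support form the \textit{$\sigma$-product}. For $a=0$ we write $\Sigma(\RR^\Gamma)$ and $\sigma(2^\Gamma)$.

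A Lindel\"of scattered space $X$ may fail to be $\sigma$-compact, and three successively weaker conditions are known to rule this out. Tkachuk \cite{Tk} proved that it suffices for $X$ to lie in a $\sigma$-product of first-countable spaces. Avil\'es and Krupski \cite{AK} replaced the $\sigma$-product by a $\Sigma$-product. Most recently, Krupski \cite{K} showed that it suffices for $X$ to be a $W$-space.

The last notion is defined by a game played at a point $x\in X$. In round $n\in\omega$, player I names an open neighborhood $U_n$ of $x$ and player II names a point $x_n\in U_n$. We call $X$ a \textit{$W$-space} if, at each $x$, player I has a strategy forcing $(x_n)$ to converge to $x$. This class was introduced by Gruenhage \cite{Gr1}; it contains the first-countable spaces and is closed under subspaces and $\Sigma$-products. Following Bouziad \cite{Bo}, we call $X$ a \textit{$G$-space} if, at each $x$, player I has a strategy forcing $(x_n)$ to have a cluster point somewhere in $X$. Besides the $W$-spaces, this much larger class contains all countably compact spaces and all \v{C}ech-complete spaces. The results above suggest the following:

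\begin{question}\label{question}
What remains of these theorems if $X$ is not Lindel\"of, not scattered, or not a $W$-space? How large is the class of Lindel\"of scattered $W$-spaces?
\end{question}

Let $L(X)$ denote the Lindel\"of number of $X$. Our main result is:

\begin{thrm}\label{main}
Let $\kappa$ be an infinite cardinal and let $X$ be a scattered space with $L(X)\leq\kappa$. Assume one of the following:
\begin{enumerate}[(a)]
\item $X$ is a subspace of a $\Sigma$-product in which each factor is a $W$-space or has countable pseudocharacter;
\item $X$ is a realcompact $G$-space.
\end{enumerate}
Then $X$ is a union of $\kappa$ compact sets.
\end{thrm}

A union of $\kappa$ compact sets has Lindel\"of number at most $\kappa$, so the bound is exact. In particular, with no covering assumption at all, we have:

\begin{cor}\label{cor1}
For every scattered $W$-space $X$, the least infinite cardinal $\kappa$ such that $X$ is a union of $\kappa$ compact sets is $L(X)$.
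\end{cor}

The theorem of \cite{K} is the countable case of Corollary \ref{cor1}. Since Lindel\"of spaces are realcompact, Theorem \ref{main} gives more even in that case:

\begin{cor}\label{cor2}
A Lindel\"of scattered space is $\sigma$-compact if it is a $G$-space, or if it embeds into a $\Sigma$-product of spaces of countable pseudocharacter.
\end{cor}

Neither class is contained in the class of $W$-spaces, as $[0,\omega_1]$ and the sequential fan show. The first one also covers the result of Avil\'es and Guerrero S\'anchez \cite{AG} that Lindel\"of \v{C}ech-complete scattered spaces are $\sigma$-compact. The second part of Question \ref{question} has a complete answer:

\begin{thrm}\label{structure}
Let $X$ be a Lindel\"of scattered space.
\begin{enumerate}[(i)]
\item $X$ is a $W$-space if and only if it is homeomorphic to an $F_\sigma$-subset of some $\sigma(2^\Gamma)$.
\item $X$ is a $G$-space if and only if it admits a perfect map onto an $F_\sigma$-subset of some $\sigma(2^\Gamma)$.
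\end{enumerate}
\end{thrm}

Thus the theorems of \cite{Tk}, \cite{AK} and \cite{K} turn out to concern one and the same class of spaces. For compact $X$, part (i) is due to Gruenhage \cite{Gr2}, who extended a theorem of Alster \cite{A} on scattered Corson compacta.

To weaken scatteredness we use the games of Telg\'arsky \cite{Te1} and Galvin \cite{Ga}. Let $\CC$ be a family of compact subsets of $X$. In round $n$ of the \textit{$\CC$-open game}, player I chooses $C_n\in\CC$ and player II chooses an open set $U_n\supseteq C_n$. Player I wins if $\bigcup_nU_n=X$. Singletons give the \textit{point-open game}, and arbitrary compact sets give the \textit{compact-open game}. If player I has a winning strategy, then $X$ is Lindel\"of. Player I has a winning strategy in the point-open game on every Lindel\"of scattered space \cite{Te1}, but also on many other spaces, such as $\sigma(2^\Gamma)$.

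\begin{thrm}\label{game}
Let $X$ be a space.
\begin{enumerate}[(i)]
\item Suppose that $X$ is a $G$-space or satisfies (a) of Theorem \ref{main}. Then $X$ is a countable union of scattered compact sets if and only if player I has a winning strategy in the point-open game.
\item $X$ is homeomorphic to an $F_\sigma$-subset of some $\sigma(2^\Gamma)$ if and only if $X$ is a $W$-space and player I has a winning strategy in the point-open game.
\item Suppose that $X$ is a subspace of a $\Sigma$-product of submetrizable spaces, and let $\CC$ consist of the metrizable compact subsets of $X$. If player I has a winning strategy in the $\CC$-open game, then $X$ is $\sigma$-compact.
\end{enumerate}
\end{thrm}

For metrizable $X$, part (iii) is Telg\'arsky's theorem \cite{Te2} on the compact-open game (equivalently, on the Menger game; see \cite{AD}). One would like to allow all compact sets in (i) and (iii). We show in Section \ref{examples} that this is impossible, already for first-countable spaces and for subspaces of Eberlein compacta. That section also shows that several other assumptions above are needed.

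The proofs in \cite{Tk,AK,K} go by induction on the Cantor--Bendixson height. We use instead an induction on the size of an elementary submodel, together with Bandlow's equivalence relation \cite{Ba}. Decomposing along a chain so that each point is affected at only finitely many stages is an idea of Alster \cite{A} and Gruenhage \cite{Gr2}, on which \cite{AK} and \cite{K} also rely. The new ingredients are Lemmas \ref{criterion}, \ref{refine} and \ref{good}.

\section{On compact covers of scattered spaces}

We identify each $f\in C^*(Y)$ with its continuous extension to $\beta Y$, and a bar denotes closure in the \v{C}ech--Stone compactification. If $X$ is scattered, then $\rho(y)$ is the Cantor--Bendixson rank of a point $y\in X$. By regularity, $y$ has a closed neighborhood all of whose other points have rank smaller than $\rho(y)$.

Fix a space $X$, an infinite cardinal $\kappa$ and a family $\CC$ of compact subsets of $X$. If $X$ lies in a $\Sigma$-product, fix also its factors and its base point. Let $\theta$ be a sufficiently large regular cardinal.

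\begin{defin}
A \textit{model} is an elementary submodel $M$ of $H(\theta)$ such that the objects fixed above belong to $M$ and $\kappa\subseteq M$. We put $D_M=\bigcup(\CC\cap M)$. For a space $Y\in M$ and $\xi,\eta\in\beta Y$, we write $\xi\sim_M\eta$ if $f(\xi)=f(\eta)$ for all $f\in C^*(Y)\cap M$.
\end{defin}

If $\CC$ consists of the singletons, then $D_M=X\cap M$. We use the following standard facts (see \cite{D}). An element of $M$ of cardinality at most $\kappa$ is a subset of $M$. The union of a chain of models is a model. A model $M$ of cardinality $\mu>\kappa$ is the union of a continuous increasing chain $(M_\alpha)_{\alpha<\mu}$ of models of cardinality less than $\mu$; we then put $M_\mu=M$.

If $z\in Y\cap M$ and $U\in M$ is a neighborhood of $z$, then some $f\in C^*(Y)\cap M$ vanishes at $z$ and equals $1$ off $U$. Hence
\begin{equation}\label{nbhd}
y\in Y\mbox{ and }y\sim_Mz\quad\Longrightarrow\quad y\in U.
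\end{equation}

Consider two conditions on $X$, $\kappa$ and $\CC$:
\begin{enumerate}[(A)]
\item For every model $M$ and every $x\in X$ there is $y\in D_M$ with $x\sim_My$.
\item Let $N$ be a model and let $(M_i,x_i,y_i)_{i\in I}$ be a net such that the $M_i\subseteq N$ are models, each element of $N$ belongs to $M_i$ eventually, and
$$x_i\in D_N,\qquad y_i\in D_{M_i},\qquad x_i\sim_{M_i}y_i.$$
If $(y_i)$ converges in $X$, then $(x_i)$ has a cluster point in $X$.
\end{enumerate}

The next two lemmas recast familiar arguments in terms of models. For the first, compare \cite{Te1,Ga}; for the second, compare the proof of \cite[Theorem 3.7]{Gr2} and its use in \cite{K}.

\begin{lemma}\label{lemmaA}
Condition (A) holds in each of the following cases:
\begin{enumerate}[(i)]
\item $X$ is scattered, $L(X)\leq\kappa$ and $\CC$ consists of the singletons;
\item player I has a winning strategy in the $\CC$-open game.
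\end{enumerate}
\end{lemma}
\begin{proof}
Fix a model $M$ and $x\in X$.

(i) By elementarity, $M$ contains a function assigning to each $y\in X$ a closed neighborhood $F_y$ whose other points have rank smaller than $\rho(y)$. A closed set $F\in M$ is covered by at most $\kappa$ sets $F_z$ with $z\in F$. The set of these $z$ can be chosen in $M$, and is then contained in $M$. Taking $F=X$, we find $y\in X\cap M$ with $x\in F_y$. Choose such a $y$ of least rank.

Suppose that $f(x)\neq f(y)$ for some $f\in C^*(X)\cap M$. Let $J$ be a closed interval with rational endpoints containing $f(x)$ but not $f(y)$. The closed set $F=F_y\cap f^{-1}(J)$ belongs to $M$, contains $x$ and omits $y$. So $x\in F_z$ for some $z\in F\cap M$, and $\rho(z)<\rho(y)$. This contradiction shows that $x\sim_My$.

(ii) Suppose that $x$ is not equivalent to any point of $D_M$, and let $C\in\CC\cap M$. Each point of $C$ lies in a set $f^{-1}(J)$ omitting $x$, where $f\in C^*(X)\cap M$ and $J$ is an open interval with rational endpoints. By compactness, $C$ has an open neighborhood that belongs to $M$ and omits $x$. Let player II answer with such neighborhoods against a winning strategy that belongs to $M$. Every finite position is then in $M$, so player II can continue forever. The point $x$ is never covered, a contradiction.
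\end{proof}

\begin{lemma}\label{closure}
Let $M$ be a model and $Y\in M$ a space. Suppose that $z\in Y\cap M$, $\eta\in\overline{Y\cap M}$ and $\eta\sim_Mz$.
\begin{enumerate}[(i)]
\item If $Y$ is a $W$-space, then $\eta=z$.
\item If $Y$ is a realcompact $G$-space, then $\eta\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the conclusion fails. Take a continuous $g:\beta Y\to[0,1]$ with $g(\eta)=0$ such that $g(z)=1$ in case (i), and $g>0$ on $Y$ in case (ii). The latter is possible by realcompactness.

Let $U\in M$ be a neighborhood of $z$ in $Y$, and let $f\in C^*(Y)\cap M$ vanish at $z$ and equal $1$ off $U$. Then $f(\eta)=0$. Since $\eta\in\overline{Y\cap M}$, the function $g$ takes arbitrarily small values on $U\cap M$.

Player I has a winning strategy at $z$ which belongs to $M$. As long as player II chooses points of $M$, the moves of player I are in $M$. So player II can choose $x_n\in Y\cap M$ with $g(x_n)<2^{-n}$ for all $n$. In case (i) this sequence does not converge to $z$, and in case (ii) it has no cluster point in $Y$. Both outcomes are impossible.
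\end{proof}

The following lemma is the core of this section.

\begin{lemma}\label{criterion}
If (A) and (B) hold, then $X$ is a union of $\kappa$ compact sets.
\end{lemma}
\begin{proof}
If a model $M$ contains every element of $C^*(X)$, then $\sim_M$ is equality, so $D_M=X$ by (A). It therefore suffices to prove, by induction on $\mu=|M|$, that $D_M$ is covered by $\kappa$ compact subsets of $X$. This is clear for $\mu=\kappa$.

Let $\mu>\kappa$, take a chain $(M_\alpha)_{\alpha<\mu}$ as above, and write $D_\alpha=D_{M_\alpha}$. By the inductive assumption, for $\alpha<\mu$ there are compact sets $K_{\alpha,j}\subseteq X$, $j<\kappa$, which cover $D_\alpha$. For nonempty finite sequences $s$ in $\kappa$ we define sets $Z_s\subseteq X$ by recursion on the length. Put $Z_{(j)}=K_{0,j}$ and $Z_{s\cat j}=\bigcup_{\alpha<\mu}Z^\alpha_{s\cat j}$, where
$$Z^\alpha_{s\cat j}=\{x\in D_{\alpha+1}\cap K_{\alpha+1,j}:x\sim_{M_\alpha}y\mbox{ for some }y\in D_\alpha\cap Z_s\}.$$
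There are $\kappa$ sets $Z_s$, so the two claims below finish the proof.

\begin{claimnumber}
$D_\alpha\subseteq\bigcup_sZ_s$ for every $\alpha\leq\mu$.
\end{claimnumber}
\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ and the limit step are immediate. Let $x\in D_{\alpha+1}$. By (A) there is $y\in D_\alpha$ with $x\sim_{M_\alpha}y$. Choose $s$ and $j$ with $y\in Z_s$ and $x\in K_{\alpha+1,j}$. Then $x\in Z_{s\cat j}$.
\end{proof}

\begin{claimnumber}
$\overline{Z_s}\subseteq X$ for every $s$.
\end{claimnumber}
\begin{proof}
This is clear if $s$ has length one. Assume it for $s$ and let $\xi\in\overline{Z_{s\cat j}}$. Let $\lambda\leq\mu$ be the least ordinal such that $\xi$ is in the closure of $\bigcup_{\alpha<\lambda}Z^\alpha_{s\cat j}$. If $\lambda=\alpha+1$, then
$$\xi\in\overline{Z^\alpha_{s\cat j}}\subseteq K_{\alpha+1,j}\subseteq X.$$

Suppose that $\lambda$ is a limit ordinal. Consider the naturally directed set of pairs $i=(\delta,O)$, where $\delta<\lambda$ and $O$ is a neighborhood of $\xi$ in $\beta X$. By the minimality of $\lambda$, we can choose $\alpha_i\in[\delta,\lambda)$ and $x_i\in O\cap Z^{\alpha_i}_{s\cat j}$. Take $y_i\in D_{\alpha_i}\cap Z_s$ with $x_i\sim_{M_{\alpha_i}}y_i$. Since $\overline{Z_s}$ is a compact subset of $X$, we may pass to a subnet along which $(y_i)$ converges in $X$. Now (B) applies to $N=M_\lambda$ and $(M_{\alpha_i},x_i,y_i)$, so $(x_i)$ has a cluster point in $X$. As $x_i\to\xi$, we get $\xi\in X$.
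\end{proof}

This completes the induction on $\mu$.
\end{proof}

\begin{lemma}\label{lemmaB}
Condition (B) holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\CC$ consists of the singletons, (A) holds, and $X$ satisfies (a) or (b) of Theorem \ref{main};
\item $X$ is a Lindel\"of subspace of a $\Sigma$-product of submetrizable spaces, and $\CC$ consists of the metrizable compact subsets of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ and $(M_i,x_i,y_i)$ be as in (B), and let $y_i\to y\in X$. For every $f\in C^*(X)\cap N$ we have $f(x_i)=f(y_i)$ eventually. Thus
\begin{equation}\label{limit}
f(x_i)\to f(y)\quad\mbox{for all }f\in C^*(X)\cap N.
\end{equation}

(i) Use (A) to find $z\in X\cap N$ with $y\sim_Nz$. Assume first (b), and let $\eta\in\beta X$ be a cluster point of $(x_i)$. Then $\eta\in\overline{X\cap N}$, and $\eta\sim_Nz$ by \eqref{limit}. Lemma \ref{closure}(ii) gives $\eta\in X$.

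Now assume (a). We show that $x_i(\gamma)\to y(\gamma)$ for each $\gamma\in\Gamma$.

\smallskip
\textit{Case 1: $\gamma\notin N$.} The supports of $x_i$ and $y_i$ are countable elements of $N$, hence subsets of $N$. So $x_i(\gamma)=a(\gamma)=y_i(\gamma)$ for all $i$.

\smallskip
\textit{Case 2: $\gamma\in N$ and $Y_\gamma$ has countable pseudocharacter.} As soon as $\gamma\in M_i$, the point $y_i(\gamma)$ belongs to $M_i$ and is the intersection of its neighborhoods from $M_i$. Also $x_i(\gamma)\sim_{M_i}y_i(\gamma)$. By \eqref{nbhd}, $x_i(\gamma)=y_i(\gamma)$ eventually.

\smallskip
\textit{Case 3: $\gamma\in N$ and $Y_\gamma$ is a $W$-space.} Let $\eta\in\beta Y_\gamma$ be any cluster point of $(x_i(\gamma))$. Both $\eta$ and $y(\gamma)=\lim y_i(\gamma)$ lie in $\overline{Y_\gamma\cap N}$. By \eqref{limit}, $\eta\sim_Ny(\gamma)\sim_Nz(\gamma)$. Lemma \ref{closure}(i) yields $\eta=z(\gamma)=y(\gamma)$. Since $\beta Y_\gamma$ is compact, $x_i(\gamma)\to y(\gamma)$.

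\smallskip
(ii) Each $C\in\CC$ is separable, so the union of the supports of its points is countable. Hence all points of $D_N$ have support in $N$, and $x_i(\gamma)=y_i(\gamma)$ for $\gamma\notin N$. The projection of $X$ to $Y_\gamma$ is Lindel\"of and submetrizable, so countably many bounded continuous functions separate its points. If $\gamma\in M_i$, these functions can be taken in $M_i$, and then $x_i(\gamma)=y_i(\gamma)$. Again $x_i\to y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\CC$ consist of the singletons and combine Lemmas \ref{lemmaA}(i), \ref{lemmaB}(i) and \ref{criterion}.
\end{proof}

Note that if (A) holds for $\kappa=\omega$ and the singletons, then
\begin{equation}\label{countable}
f(X)\mbox{ is countable for every }f\in C^*(X).
\end{equation}
Indeed, $f(X)=f(X\cap M)$ for any countable model $M$ containing $f$.

\begin{proof}[Proof of Theorem \ref{game}(i) and (iii)]
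Put $\kappa=\omega$. If player I has a winning strategy, then $X$ is Lindel\"of and hence realcompact. By Lemmas \ref{lemmaA}(ii), \ref{lemmaB} and \ref{criterion}, $X$ is $\sigma$-compact. This proves (iii). A non-scattered compact subset of $X$ maps continuously onto $[0,1]$, and the map extends over $X$. In the situation of (i) this is excluded by \eqref{countable}.

For the converse in (i), let $C\subseteq X$ be compact and scattered. If player I keeps choosing a point of maximal rank in the uncovered part of $C$, then $C$ is covered after finitely many rounds. So player I can cover countably many such sets one after another.
\end{proof}

\section{On embeddings into $\sigma$-products}

In this section $\kappa=\omega$ and $\CC$ consists of the singletons. Until the end of Lemma \ref{good} we work in one of two cases:
\begin{enumerate}
\item[(W)] $X$ is a $W$-space and (A) holds;
\item[(G)] $X$ is a Lindel\"of scattered $G$-space.
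\end{enumerate}
In both cases (A) holds, so $\beta X$ is zero-dimensional by \eqref{countable}. Let $\BB_M$ be the algebra of those clopen subsets of $\beta X$ that belong to a model $M$. For a family $\UU$ of subsets of $\beta X$, we write $\xi\equiv_\UU\eta$ if $\xi$ and $\eta$ belong to the same members of $\UU$. By elementarity, $\sim_M$ coincides with $\equiv_{\BB_M}$ on $\beta X$. As in \cite{AK}, the family $\UU$ is \textit{point-finite in $X$} if each point of $X$ lies in only finitely many of its members.

\begin{lemma}\label{refine}
Let $\WW$ be a family of clopen subsets of $\beta X$ which is point-finite in $X$, and let $A\subseteq X$. The Boolean algebra generated by $\WW$ contains a family $\VV$ such that:
\begin{enumerate}[(i)]
\item $\VV$ is point-finite in $X$ and its members are disjoint from $A$;
\item if $\xi\equiv_\VV\zeta$, then either $\xi\equiv_\WW\zeta$, or each of $\xi$ and $\zeta$ is $\equiv_\WW$-equivalent to a point of $\overline A$.
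\end{enumerate}
\end{lemma}
\begin{proof}
For finite $b,c\subseteq\WW$ put $[b,c]=\bigcap b\setminus\bigcup c$, where $\bigcap\emptyset=\beta X$. For $z\in X$ let $\WW(z)$ be the finite set $\{W\in\WW:z\in W\}$.

Fix $b$. Closing off in $\omega$ steps, we find a countable $\TT_b\subseteq\WW$ with the following property: if $c\subseteq\TT_b$ is finite and $[b,c]$ meets $A$, then $\WW(z)\subseteq\TT_b$ for some $z\in[b,c]\cap A$. Consequently, for every finite $c\subseteq\WW$,
$$[b,c]\cap A=\emptyset\quad\Longrightarrow\quad[b,c\cap\TT_b]\cap A=\emptyset.$$
Indeed, a point $z\in[b,c\cap\TT_b]$ with $\WW(z)\subseteq\TT_b$ lies in $[b,c]$.

Hence the union of all sets $[b,c]$ missing $A$, with $b$ fixed, is the union of countably many of them. Write it as the union of a disjoint family $\EE_b$ of elements of the algebra generated by $\WW$. Put $\EE=\bigcup_b\EE_b$. A point $z\in X$ can lie in a member of $\EE_b$ only if $b\subseteq\WW(z)$, so $\EE$ is point-finite in $X$. Therefore
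$$\VV=\EE\cup\{E\cap W:E\in\EE,\ W\in\WW\}$$
satisfies (i).

For (ii), let $\xi\equiv_\VV\zeta$ and suppose that, say, $\xi$ is not $\equiv_\WW$-equivalent to any point of $\overline A$. By compactness, finitely many members of $\WW$ distinguish $\xi$ from all points of $\overline A$. So $\xi$ belongs to a set $[b,c]$ missing $A$, and thus to some $E\in\EE$. Then $\zeta\in E$ as well, and the sets $E\cap W$ show that $\xi\equiv_\WW\zeta$.
\end{proof}

For $x\in X$ put $T(x)=\{x\}$ in case (W) and $T(x)=X$ in case (G).

\begin{defin}
A family $\UU\subseteq\BB_M$ is \textit{$M$-good} if it is point-finite in $X$ and, whenever $x\in X$, $\xi\in\beta X$ and $\xi\equiv_\UU x$, there is $x'\in T(x)$ with $\xi\sim_Mx'$.
\end{defin}

\begin{lemma}\label{good}
For every model $M$ there is an $M$-good family.
\end{lemma}
\begin{proof}
We may assume that $X\neq\emptyset$, and we use induction on $\mu=|M|$.

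Let $M$ be countable, $X\cap M=\{z_n:n\in\omega\}$ and $\BB_M=\{B_k:k\in\omega\}$. Every nonempty $P\in\BB_M$ contains some $z_n$; call the one with the least index the \textit{first point} of $P$. Let $\PP_k$ be the finite partition of $\beta X$ generated by $\{B_l:l<k\}$. Whenever $B_k$ splits some $P\in\PP_k$ into two nonempty parts, put into $\UU$ the part which omits the first point of $P$.

The family $\UU$ generates $\BB_M$, so $\equiv_\UU$ is the same as $\sim_M$. Distinct points of $X\cap M$ are separated by $\BB_M$. Hence, for large $k$, the point $z_n$ is the first point of the member of $\PP_k$ containing it, and so it lies in only finitely many members of $\UU$. By (A), $\UU$ is point-finite in $X$, and therefore $M$-good.

Now let $\mu>\omega$ and take a chain $(M_\alpha)_{\alpha<\mu}$ as before. Let $\UU_\alpha$ be $M_\alpha$-good, and put
$$\WW_\alpha=\UU_\alpha\cup\UU_{\alpha+1},\qquad A_\alpha=X\cap M_\alpha.$$
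Lemma \ref{refine}, applied to $\WW_\alpha$ and $A_\alpha$, gives a family $\VV_\alpha\subseteq\BB_{M_{\alpha+1}}$. The next two claims show that $\UU=\UU_0\cup\bigcup_{\alpha<\mu}\VV_\alpha$ is $M$-good.

\begin{claimnumber}
$\UU$ is point-finite in $X$.
\end{claimnumber}
\begin{proof}
Otherwise there are $x\in X$, ordinals $\alpha_0<\alpha_1<\cdots$ and sets $V_n\in\VV_{\alpha_n}$ containing $x$. The model $N=\bigcup_nM_{\alpha_n}$ contains every $V_n$. By (A) there is $z\in X\cap N$ with $z\sim_Nx$, and so $z\in V_n$ for all $n$. But $z\in A_{\alpha_n}$ for some $n$, while $V_n\cap A_{\alpha_n}=\emptyset$.
\end{proof}

\begin{claimnumber}
Let $x\in X$, $\xi\in\beta X$ and $\xi\equiv_\UU x$. For every $\alpha\leq\mu$ there is $x_\alpha\in T(x)$ with $\xi\sim_{M_\alpha}x_\alpha$.
\end{claimnumber}
\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ the claim holds because $\UU_0\subseteq\UU$.

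\smallskip
\textit{Successor step.} Suppose that $x_\alpha$ has been found. Since $\UU_{\alpha+1}\subseteq\WW_\alpha$ is $M_{\alpha+1}$-good, it is enough to show that $\xi$ is $\equiv_{\WW_\alpha}$-equivalent to a point of $T(x)$. We know that $\xi\equiv_{\VV_\alpha}x$. By Lemma \ref{refine}(ii), we may assume that there are $\eta,\eta'\in\overline{A_\alpha}$ with
$$\eta\equiv_{\WW_\alpha}\xi\quad\mbox{and}\quad\eta'\equiv_{\WW_\alpha}x.$$
Then $\eta\equiv_{\UU_\alpha}\xi\equiv_{\UU_\alpha}x_\alpha$. As $\UU_\alpha$ is $M_\alpha$-good, $\eta$ is $\sim_{M_\alpha}$-equivalent to a point of $T(x)$. By (A), it is also $\sim_{M_\alpha}$-equivalent to some $z\in A_\alpha$.

In case (G), Lemma \ref{closure}(ii) gives $\eta\in X=T(x)$, as required. In case (W) we have $x\sim_{M_\alpha}\eta\sim_{M_\alpha}z$. Moreover $\eta'\sim_{M_\alpha}x$, because $\eta'\equiv_{\UU_\alpha}x$. Lemma \ref{closure}(i) gives $\eta=z=\eta'$, whence $\xi\equiv_{\WW_\alpha}x$.

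\smallskip
\textit{Limit step.} Let $\lambda\leq\mu$ be a limit ordinal. In case (W), $\xi\sim_{M_\alpha}x$ for all $\alpha<\lambda$, so $\xi\sim_{M_\lambda}x$. In case (G), use (A) to choose $z_\alpha\in A_\alpha$ with $\xi\sim_{M_\alpha}z_\alpha$ for each $\alpha<\lambda$. Fix $\alpha$ for which $\rho(z_\alpha)$ is least. The model $M_\alpha$ contains a neighborhood of $z_\alpha$ whose other points have smaller rank. If $\alpha\leq\delta<\lambda$, then $z_\delta\sim_{M_\alpha}z_\alpha$, so $z_\delta$ lies in this neighborhood by \eqref{nbhd}. Hence $z_\delta=z_\alpha$ for all such $\delta$, and $\xi\sim_{M_\lambda}z_\alpha$.
\end{proof}

This completes the induction on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{structure} and \ref{game}(ii)]
By Lemma \ref{lemmaA}, the hypotheses of Theorem \ref{structure}(i) and Theorem \ref{game}(ii) on a $W$-space $X$ put us in case (W). Those of Theorem \ref{structure}(ii) on a $G$-space put us in case (G).

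Take a model $M$ containing all clopen subsets of $\beta X$, so that $\sim_M$ is equality. Let $\UU$ be $M$-good, and let $e:\beta X\to2^{\UU}$ be the diagonal of the characteristic functions of the members of $\UU$. Then $e(X)\subseteq\sigma(2^\UU)$ and $e^{-1}(e(x))\subseteq T(x)$ for $x\in X$. In particular $e^{-1}(e(X))=X$, so $e$ restricts to a perfect map of $X$ onto $e(X)$. In case (W) this map is injective, hence a homeomorphism. By Lemmas \ref{criterion} and \ref{lemmaB}(i), $X$ is $\sigma$-compact, so $e(X)$ is an $F_\sigma$-set.

We turn to the converse implications. Every subspace of $\sigma(2^\Gamma)$ is a $W$-space. For each $n$, the points of $\sigma(2^\Gamma)$ whose support has at most $n$ elements form a scattered compact set. So an $F_\sigma$-subset of $\sigma(2^\Gamma)$ is a countable union of scattered compact sets, and player I wins the point-open game on it.

Finally, let $h$ be a perfect map of $X$ onto a $W$-space, and let $x\in X$. By pulling back a winning strategy at $h(x)$, player I forces $h(x_n)\to h(x)$. The points $x_n$ then lie in the preimage of a compact set, so they have a cluster point. Thus $X$ is a $G$-space.
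\end{proof}

We can also extend the application to $\Delta$-spaces given in \cite{AK}; see \cite{KL1} for the definition.

\begin{cor}
A Lindel\"of scattered space satisfying (a) of Theorem \ref{main} is a countable union of scattered Eberlein compacta. In particular, it is a $\Delta$-space.
\end{cor}
\begin{proof}
The space is $\sigma$-compact by Theorem \ref{main}. Let $C$ be a compact subspace. A compact space of countable pseudocharacter is first-countable, so $C$ embeds into a $\Sigma$-product of $W$-spaces and is a $W$-space. By Theorem \ref{structure}(i), $C$ embeds into some $\sigma(2^\Gamma)$, so it is Eberlein compact. Scattered Eberlein compacta are $\Delta$-spaces \cite{KL1}, and so are countable unions of closed $\Delta$-subspaces \cite{KL2}.
\end{proof}

\section{On the sharpness of the assumptions}\label{examples}

\begin{example}
\textit{Realcompactness cannot be omitted from Theorem \ref{main}(b).}

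Let $X=\{\alpha\leq\omega_2:\operatorname{cf}\alpha\neq\omega_1\}$, as a subspace of $[0,\omega_2]$. This space is scattered and countably compact, hence a $G$-space. Each neighborhood of $\omega_2$ omits at most $\omega_1$ points, so $L(X)\leq\omega_1$. An uncountable closed subset of $[0,\omega_2]$ contains an ordinal of cofinality $\omega_1$. So the compact subsets of $X$ are countable, and $\omega_2$ of them are needed to cover $X$.
\end{example}

In the next two examples, $X$ contains a compact set $C$ such that the complement of any open neighborhood of $C$ is $\sigma$-compact. Then player I wins the compact-open game by starting with $C$. In particular, $X$ is Lindel\"of.

\begin{example}
\textit{There is a first-countable Lindel\"of space which is the union of a copy of $[0,1]$ and a set of isolated points, but is not $\sigma$-compact.}

We apply a standard diagonalization to the Alexandroff duplicate. List the countable subsets of $[0,1]$ with uncountable closure as $E_\alpha$, $\alpha<\mathfrak c$. Recursively choose distinct points $t_\alpha$, with $t_\alpha$ in the closure of $E_\alpha$ but not in $E_\alpha$. Let $S_{t_\alpha}$ consist of $t_\alpha$ and a sequence in $E_\alpha$ converging to it. For all other $t\in[0,1]$ put $S_t=\{t\}$.

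Topologize $X=[0,1]\times\{0,1\}$ by isolating the points $(t,1)$ and giving $(t,0)$ the basic neighborhoods
$$(U\times\{0,1\})\setminus(S_t\times\{1\}),$$
where $U$ is an open neighborhood of $t$ in $[0,1]$. The sets $S_t\times\{1\}$ are clopen and discrete, and $X$ is Tychonoff and first-countable. Every neighborhood of the compact set $C=[0,1]\times\{0\}$ has countable complement.

If $X$ were $\sigma$-compact, some compact set would contain $E\times\{1\}$ for an uncountable $E\subseteq[0,1]$. The set $E$ contains some $E_\alpha$, so this compact set would contain an infinite subset of the closed discrete set $S_{t_\alpha}\times\{1\}$. This is impossible.

Thus the singletons in Theorem \ref{game}(i) cannot be replaced by metrizable compact sets. Likewise, Theorem \ref{game}(iii) fails for first-countable factors. Collapsing $C$ to a point gives a perfect image of $X$ which is Lindel\"of, scattered and Fr\'echet--Urysohn, but not $\sigma$-compact. So in Corollary \ref{cor1} the $W$-property cannot be weakened to the Fr\'echet--Urysohn property.
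\end{example}

\begin{example}
\textit{There is a subspace of an Eberlein compact space on which player I wins the compact-open game, but which is not $\sigma$-compact.}

Let $A=\omega_1\cup\{\infty\}$ be the one-point compactification of the discrete set $\omega_1$, ordered with $\infty$ on top. In the Eberlein compact space $A^\omega$ consider
$$X=\{x\in A^\omega:x(0)\leq x(n)\mbox{ for all }n\}.$$
It consists of the point $p=(\infty,\infty,\ldots)$ and the compact open sets $X_\alpha=\{x\in X:x(0)=\alpha\}$, $\alpha<\omega_1$. Each neighborhood of $p$ contains all but countably many $X_\alpha$, so we may take $C=\{p\}$.

Suppose that $X=\bigcup_mK_m$ with each $K_m$ compact. By the Baire category theorem, for each $\alpha$ some $K_m$ contains a nonempty basic open subset of $X_\alpha$. This open set places no restriction on some coordinate $n\geq1$. The same pair $(m,n)$ works for infinitely many ordinals $\alpha_0<\alpha_1<\cdots$. Let $\delta=\sup_k\alpha_k$, and choose $x_k\in K_m$ with $x_k(0)=\alpha_k$ and $x_k(n)=\delta$. A cluster point $x$ of $(x_k)$ has $x(0)=\infty$ and $x(n)=\delta$, so $x\notin X$. This contradicts the compactness of $K_m$.

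Hence metrizability of the compact sets is essential in Theorem \ref{game}(iii), even inside $\Sigma(\RR^\Gamma)$.
\end{example}

\begin{example}
\textit{A Lindel\"of scattered $W$-space need not embed into a Corson compact space.}

Let $S$ be an uncountable set disjoint from $\omega$, and identify $\sigma(2^{\omega\cup S})$ with the family of finite subsets of $\omega\cup S$. Put
$$X=\{\emptyset\}\cup\bigcup_{n\in\omega}\{\{n\}\cup F:F\subseteq S,\ |F|\leq n\}.$$
The $n$-th summand is compact, scattered and open in $X$. So $X$ is a Lindel\"of scattered $W$-space.

Suppose that $X$ is embedded in a compact set $K\subseteq\Sigma(\RR^\Lambda)$. After a translation, the point $\emptyset$ corresponds to $0$. For $s\in S$, the set $H_s=\{x\in X:s\in x\}$ is closed in $X$ and omits $\emptyset$. So there are a finite $b_s\subseteq\Lambda$ and a rational $\varepsilon_s>0$ such that $\max_{\lambda\in b_s}|x(\lambda)|\geq\varepsilon_s$ on $H_s$. For $s$ in an uncountable set $S'$ we have $\varepsilon_s=\varepsilon$, and the sets $b_s$ form a $\Delta$-system with root $b$.

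The neighborhood $V=\{x\in X:|x(\lambda)|\leq\varepsilon/2\mbox{ for all }\lambda\in b\}$ of $\emptyset$ contains all members of $X$ disjoint from some finite set $R\subseteq\omega\cup S$. Hence the sets $H_s\cap V$, $s\in S'\setminus R$, have the finite intersection property. A common point of their closures in $K$ has a nonzero coordinate in each of the pairwise disjoint sets $b_s\setminus b$. Its support is uncountable, a contradiction.
\end{example}

\begin{example}
\textit{In Theorem \ref{structure}(ii), unlike in (i), scatteredness cannot be replaced by a winning strategy in the point-open game.}

Let $X=\omega_1^{<\omega}$. For $u\in X$ define $g_u:X\to[0,\omega_1]$ by $g_u(x)=\alpha$ if $x$ extends $u\cat\alpha$, and $g_u(x)=\omega_1$ if there is no such $\alpha$. Give $X$ the topology generated by these maps.

Take an ultrafilter on $X_n=\omega_1^{\leq n}$. Let $u$ be the longest sequence whose set of extensions belongs to it, and let $\alpha$ be the limit of $g_u$ along it. Checking each $g_v$, we see that the ultrafilter converges to $u\cat\alpha$ if $\alpha<\omega_1$, and to $u$ otherwise. So $X_n$ is compact. It is also scattered: in a nonempty subset, the lexicographically least element of maximal length is isolated. Hence player I wins the point-open game on $X$.

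To see that $X$ is a $G$-space, fix $s=t\cat\delta$; for $s=\emptyset$, ignore the conditions involving $t$. Player I requires that $g_t(x_k)\leq\delta$, that $g_t(x_k)$ exceed all earlier values $g_t(x_l)$ which are less than $\delta$, and that $g_s(x_k)$ exceed all earlier countable values $g_s(x_l)$. Then either $x_k=s$ infinitely often, or there is $u\in\{s,t\}$ such that $g_u(x_k)$ strictly increases to some $\alpha<\omega_1$ along a subsequence. This subsequence converges to $u\cat\alpha$.

Finally, let $h$ be a continuous map of $X$ to a $W$-space, and let $s\in X$. The map $g_s$ identifies $\{s\cat\alpha:\alpha<\omega_1\}\cup\{s\}$ with $[0,\omega_1]$. So player II can answer a winning strategy at $h(s)$ with points $h(s\cat\alpha_k)$, where $\alpha_0<\alpha_1<\cdots$. It follows that $h(s\cat\alpha)=h(s)$ for $\alpha=\sup_k\alpha_k$. Iterating, we find a chain $s_0\subsetneq s_1\subsetneq\cdots$ in a single fiber of $h$. A cluster point of this chain would extend every $s_k$, so there is none. Thus $h$ is not perfect.
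\end{example}

\end{document}
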